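\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,amscd}
\usepackage[colorlinks]{hyperref}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\sym}{\mathfrak S}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Formality in characteristic two]{Formality of highly connected manifolds in characteristic two}
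\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mod $2$ cochain algebra of a closed smooth $(k-1)$-connected manifold of dimension $d\le 4k-2$, with $k\ge2$, is formal unless $d=4k-2$ is one of $6$, $10$, $18$ and $34$. In each of these four dimensions we construct a counterexample. Both results rest on a formula for the only obstruction to formality in terms of cup products and Steenrod squares.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A space $X$ is called \emph{formal} over a field $\IK$ if its singular cochains $C^*(X;\IK)$ are quasi-isomorphic, as an associative dg-algebra, to the cohomology algebra $H^*(X;\IK)$. In this case the cup product determines everything that can be computed from the cochain algebra, such as its derived category and its Hochschild cohomology.

Sometimes formality is forced by degrees. For instance, let $k\ge2$ and suppose that the reduced cohomology of $X$ lies in degrees between $k$ and $3k-2$. Then there is no room for higher products, so $X$ is formal over every field.

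For manifolds one can do better. Miller \cite{Miller} proved that a closed $(k-1)$-connected manifold of dimension $d\le4k-2$ is formal in characteristic zero, and Zhou \cite{Zhou} extended this to a bound on the higher products in larger dimensions. Here there is room for higher products with values in the top degree, and removing them involves denominators. Emprin \cite{Emprin-obstruction} recently carried these results over to positive characteristic; for formality, her theorem requires $2$ and $3$ to be invertible. Her version \cite{Emprin-transmission} of Stasheff's theorem \cite{Stasheff} on punctured manifolds also excludes characteristic two as soon as $d\ge6$.

In this paper we decide what becomes of Miller's theorem in characteristic two. It survives with four exceptions.

\begin{theoremalpha}\label{main:formal}
Let $k\ge2$ and let $M$ be a closed smooth $(k-1)$-connected manifold of dimension $d\le4k-2$. Unless $(k,d)$ is one of
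\begin{equation}\tag{$\ast$}\label{eq:list}
(2,6),\quad(3,10),\quad(5,18),\quad(9,34),
\end{equation}
the manifold $M$ is formal over every field of characteristic two.
\end{theoremalpha}

\begin{theoremalpha}\label{main:examples}
For each pair $(k,d)$ in \eqref{eq:list} there is a closed smooth $(k-1)$-connected manifold of dimension $d$ which is not formal over any field of characteristic two.
\end{theoremalpha}

Note that the exceptions are the cases $k-1=1,2,4,8$. In fact, we can tell for every single manifold whether it is formal. Let $d=4k-2$ and $V=H^k(M;\IF_2)$. Writing $\int$ for evaluation on the fundamental class, we define three bilinear forms on $V$ by
\[
r(a,b)=\int\Sq^{2k-2}(ab),\qquad p(a,b)=\int\Sq^{k-1}a\cdot\Sq^{k-1}b,\qquad
\ell(a,b)=\int a^2\cdot\Sq^{k-2}b.
\]
Fix a basis of $V$. The cyclically invariant tensors in $V^{\otimes4}$ have a basis consisting of the orbit sums of words $a\otimes b\otimes c\otimes e$ in the basis vectors. Let $\kappa$ be the linear form whose value on such an orbit sum is
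\begin{equation}\tag{$\kappa$}\label{eq:kappa}
\begin{cases}
r(a,b)\,r(c,e)+r(b,c)\,r(e,a)&\text{if the orbit has four elements,}\\
p(a,b)&\text{if the orbit has two elements,}\\
\ell(a,a)&\text{if the orbit has one element.}
\end{cases}
\end{equation}

\begin{theoremalpha}\label{main:criterion}
Let $k\ge2$, let $M$ be a closed $(k-1)$-connected manifold of dimension $4k-2$, and let $R\subset V\otimes V$ be the kernel of the cup product. Then $M$ is formal over a given field of characteristic two if and only if $\kappa$ vanishes on all cyclically invariant tensors in $R\otimes V\otimes V$. This is the case whenever the Wu class $v_{2k-2}(M)$ is zero.
\end{theoremalpha}

As an application, all closed simply connected spin $6$-manifolds are formal in characteristic two. This covers the simply connected Calabi--Yau threefolds. We make no assumption on torsion in homology.

Our proof uses Kadeishvili's obstruction theory \cite{Kadeishvili}. A count of degrees and Poincar\'e duality reduce formality to the vanishing of cyclically symmetric fourfold Massey products. This step is similar in spirit to the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{Crowley-Nordstrom}. The main work is to express these products by primary operations, using the $E_\infty$-structure on cochains. Theorem~\ref{main:formal} then follows from Stong's results \cite{Stong} on the connective covers of $\BO$.

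The reduction to fourfold products is carried out in Section~\ref{sec:prelim}. In Section~\ref{sec:fourfold} we compute three universal examples of such products. We deduce Theorems~\ref{main:criterion} and~\ref{main:formal} in Section~\ref{sec:formality}. The manifolds of Theorem~\ref{main:examples} are constructed in Section~\ref{sec:examples}.

\section{Cochains, minimal models and cyclic relations}\label{sec:prelim}

\subsection{Conventions on manifolds and tensors}

Throughout, $k\ge2$ and $M$ is a closed $(k-1)$-connected manifold of dimension $0<d\le4k-2$. Coefficients are in $\IF_2$ unless stated otherwise. We put $H=H^*(M)$ and $V=H^k$, and write $H^+$ for the part of positive degree. By Poincar\'e duality, $H^+$ lies in the degrees $k,\dots,d-k$ and $d$. The kernel of the product $V\otimes V\to H^{2k}$ is called $R$.

Evaluation on a fundamental cycle is denoted by $\int$. Since $M$ is orientable, $\int$ kills the reductions of integral torsion classes. In particular, it kills the image of $\Sq^1$, and so
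\begin{equation}\label{eq:squares}
\int z^2=\int\Sq^1\Sq^{2k-2}z=0\qquad\text{for }z\in H^{2k-1}.
\end{equation}

We abbreviate $a_1\otimes\dots\otimes a_n$ to $[a_1|\dots|a_n]$. The rotation $t$ sends this tensor to $[a_2|\dots|a_n|a_1]$. On tensors of length four we set $N=1+t+t^2+t^3$.

\subsection{Conventions on cochains}

We use normalised cochains on simplicial sets, with coboundary $\delta$. The notation $a\sim b$ means that $a+b$ is a coboundary. Cochains naturally form an algebra over the surjection operad $\cX$; see \cite{McClure-Smith,Berger-Fresse}. Each $\cX(n)$ is a resolution of $\IF_2$ by free $\IF_2[\sym_n]$-modules. The complex $\cX(2)$ contains the cup product $ab=a\cup_0b$ and Steenrod's products $\cup_i$, which satisfy
\begin{equation}\label{eq:cupi}
\delta(a\cup_ib)=\delta a\cup_ib+a\cup_i\delta b+a\cup_{i-1}b+b\cup_{i-1}a
\end{equation}
and $a\cup_i1=1\cup_ia=0$ for $i>0$. For a cocycle $a$, the cocycle $Q_ia\coloneqq a\cup_ia$ represents $\Sq^{\deg(a)-i}a$.

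By \eqref{eq:cupi}, the operation $(ab)\cup_1c+(bc)\cup_1a+(ca)\cup_1b$ is a cycle of homological degree one in $\cX(3)$. So it is the boundary of an operation $\psi$. After replacing $\psi$ by the sum of its three rotations, we may assume that
\begin{equation}\label{eq:psicyclic}
\psi(a,b,c)=\psi(b,c,a).
\end{equation}
For any cochain $a$ and cocycles $b$ and $c$, we then have
\begin{equation}\label{eq:psi}
\delta\psi(a,b,c)=\psi(\delta a,b,c)+(ab)\cup_1c+(bc)\cup_1a+(ca)\cup_1b.
\end{equation}

\subsection{Minimal models}

We recall some facts from \cite{Kadeishvili-fibre,Kadeishvili}. A \emph{minimal model} of $M$ consists of $A_\infty$-operations $m_n$ on $H^+$ for $n\ge2$, and an $A_\infty$-morphism $(f_n)_{n\ge1}$ from $H^+$ to the reduced cochains of $M$ such that $f_1$ chooses representing cocycles. The map $m_n$ has degree $2-n$, the map $f_n$ has degree $1-n$, and
\begin{equation}\label{eq:morphism}
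\delta f_n+\sum_{i+j=n}f_i\cup f_j=\sum_{j\ge2,\ i\ge0}f_{n-j+1}\bigl(\id^{\otimes i}\otimes m_j\otimes\id^{\otimes(n-i-j)}\bigr).
\end{equation}
Minimal models exist and are unique up to $A_\infty$-isomorphism, and $m_2$ is the cup product. Let $n\ge3$. If $m_j=0$ for $2<j<n$ and $m_n$ is a Hochschild coboundary, then there is another minimal model with $m_j=0$ for $2<j\le n$. If $m_j=0$ for all $j>2$, then $M$ is formal over $\IF_2$, hence over all its extensions.

The values of $m_n$ have degree at least $n(k-1)+2$. Therefore:
\begin{itemize}
\item $m_3$ and $m_4$ take values in $H^d$;
\item $m_4$ vanishes unless $d=4k-2$ and all four arguments lie in $V$;
\item $m_n=0$ for $n\ge5$.
\end{itemize}

\begin{definition}
Let $n=3$ or $n=4$. A \emph{cyclic relation of length $n$} is a tensor $s\in(H^+)^{\otimes n}$ of degree $d+n-2$ with $ts=s$ and $(m_2\otimes\id^{\otimes(n-2)})s=0$.
\end{definition}

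A cyclic relation is killed by the multiplication of any two adjacent factors. For $d=4k-2$, the cyclic relations of length four are the $t$-invariant tensors in $R\otimes V\otimes V$, and they lie in $R\otimes R$.

\begin{lemma}\label{lem:gauge}
Let $n=3$ or $n=4$, and take a minimal model with $m_j=0$ for $2<j<n$. If $\int m_n(s)=0$ for all cyclic relations $s$ of length $n$, then there is a minimal model with $m_j=0$ for $2<j\le n$.
\end{lemma}

\begin{proof}
On tensors of degree $d+n-2$, let $\mu\colon(H^+)^{\otimes n}\to(H^+)^{\otimes(n-1)}$ be the sum of the $n-1$ multiplications of adjacent factors. A tensor of length $n-1$ with two factors of degree at least $2k$ has degree at least $(n+1)k>d+n-2$. Hence the summands of $\mu$ take values in linearly independent subspaces, and the space of cyclic relations is $\ker(1+t)\cap\ker\mu$. By assumption, there are thus linear forms $\alpha$ and $\gamma$ with
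\[
\int m_n=\alpha\circ(1+t)+\gamma\circ\mu.
\]
Poincar\'e duality gives a map $\phi\colon(H^+)^{\otimes(n-1)}\to H^+$ of degree $2-n$ such that $\int\phi(w)=\gamma(w)$, and $\int\phi(w)a=\alpha(w\otimes a)$ for $a\in H^+$. The Hochschild coboundary of $\phi$ sends $[a_1|\dots|a_n]$ to
\[
a_1\,\phi[a_2|\dots|a_n]+\phi\mu[a_1|\dots|a_n]+\phi[a_1|\dots|a_{n-1}]\,a_n.
\]
As $H$ is commutative, it has the same integral as $m_n$. Both maps take values in $H^d$ for degree reasons, so they are equal.
\end{proof}

\subsection{Reduction to fourfold products}

\begin{proposition}\label{prop:triple}
There is a minimal model with $m_3=0$. In particular, $M$ is formal over $\IF_2$ if $d<4k-2$.
\end{proposition}

\begin{proof}
Write a cyclic relation of length three as $s=\sum\rho_i\otimes a_i=\sum a_i\otimes\rho_i$ with $m_2(\rho_i)=0$. By \eqref{eq:morphism} and \eqref{eq:cupi},
\[
f_1m_3(s)\sim\sum\bigl(f_2(\rho_i)f_1(a_i)+f_1(a_i)f_2(\rho_i)\bigr)\sim\sum\delta f_2(\rho_i)\cup_1f_1(a_i).
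\]
The last sum is the value of the operation $(ab)\cup_1c$ on $f_1^{\otimes3}(s)$. Since $s=s+ts+t^2s$, it is a coboundary by \eqref{eq:psi}. Now apply Lemma~\ref{lem:gauge}.
\end{proof}

From now on we assume that $d=4k-2$, and we fix a minimal model with $m_3=0$.

\begin{proposition}\label{prop:reduction}
Let $\IK$ be a field of characteristic two. Then $M$ is formal over $\IK$ if and only if $\int m_4(s)=0$ for all cyclic relations $s$ of length four.
\end{proposition}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:gauge}. Conversely, let $M$ be formal over $\IK$. After adjoining the unit to the minimal model, we get an $A_\infty$-isomorphism $(\phi_n)$ from $(H\otimes\IK,m_2,m_4)$ to the graded algebra $H\otimes\IK$. We may assume that $\phi_1=\id$. For a cyclic relation $s$, the analogue of \eqref{eq:morphism} reads
\[
m_4(s)=(\phi_1\cup\phi_3+\phi_2\cup\phi_2+\phi_3\cup\phi_1)(s).
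\]
The outer terms cancel, because $ts=s$ and $H$ is commutative. For the same reasons, the middle term is a sum of squares of elements of $H^{2k-1}\otimes\IK$. These vanish by \eqref{eq:squares}.
\end{proof}

\section{Cyclic fourfold products}\label{sec:fourfold}

\subsection{Decompositions of invariant tensors}

Let $C$ be an $\cX$-algebra and $Z\subset C$ its space of cocycles. For $\rho\in Z\otimes Z$, we denote its image under the cup product by $\bar\rho$. Define linear maps $Z^{\otimes4}\to C$ by
\[
\Phi_i[a_1|a_2|a_3|a_4]=(a_1a_2)\cup_i(a_3a_4),\qquad
\Psi[a_1|a_2|a_3|a_4]=\psi(a_1a_2,a_3,a_4).
\]
For $e,e'\in C$, set $B(e,e')=ee'+\delta e'\cup_1e$ and $q(e)=B(e,e)$. From \eqref{eq:cupi} we obtain
\begin{equation}\label{eq:B}
\delta q(e)=\delta e\cup_1\delta e,\qquad
B(e,e')+B(e',e)\sim e\cup_1\delta e'+\delta e'\cup_1e\sim\delta e\cup_2\delta e'.
\end{equation}

\begin{definition}
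Let $s\in Z^{\otimes4}$ with $ts=s$. A \emph{decomposition} $D=\bigl(\tau;(\rho_i,e_i)_i\bigr)$ of $s$ consists of $\tau\in Z^{\otimes4}$ and finitely many pairs $(\rho_i,e_i)\in Z^{\otimes2}\times C$ such that
\[
s=\tau+t^2\tau+\sum\rho_i\otimes\rho_i\qquad\text{and}\qquad\delta e_i=\bar\rho_i.
\]
We attach to it the cochain $\Xi(D)=\Psi(s)+\Phi_2(\tau)+\sum q(e_i)$.
\end{definition}

Decompositions are added by adding the tensors $\tau$ and joining the lists of pairs, and $\Xi$ is additive.

\begin{lemma}\label{lem:rules}
The cochain $\Xi(D)$ is a cocycle. Its class has the following properties.
\begin{enumerate}
\item It does not change if we replace two pairs $(\rho_1,e_1)$ and $(\rho_2,e_2)$ by their sum, and $\tau$ by $\tau+\rho_1\otimes\rho_2$.
\item It changes by $z^2$ if we add a cocycle $z$ to one of the $e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:psi},
\[
\delta\Psi[a_1|a_2|a_3|a_4]=(a_1a_2a_3)\cup_1a_4+(a_3a_4)\cup_1(a_1a_2)+(a_4a_1a_2)\cup_1a_3.
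\]
On the invariant tensor $s$ the outer terms cancel, so $\delta\Psi(s)=\Phi_1(s)$. Moreover, $\delta\Phi_2(\tau)=\Phi_1(\tau+t^2\tau)$ and $\delta q(e_i)=\Phi_1(\rho_i\otimes\rho_i)$. Hence $\delta\Xi(D)=0$. Both properties follow from $q(e+e')\sim q(e)+q(e')+\delta e\cup_2\delta e'$, which holds by \eqref{eq:B}.
\end{proof}

We identify $V$ with the space $f_1(V)$ of cocycles on $M$.

\begin{lemma}\label{lem:m4}
Let $s$ be a cyclic relation of length four and $D$ a decomposition of $s$ with $\tau\in R\otimes R$, $\rho_i\in R$ and $\deg(e_i)=2k-1$. Then $\int m_4(s)=\int\Xi(D)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rules}(2) and \eqref{eq:squares}, we may assume that $e_i=f_2(\rho_i)$. Equation \eqref{eq:morphism} gives
\[
f_1m_4(s)\sim(f_2\cup f_2)(s)+(f_3\cup f_1+f_1\cup f_3)(s).
\]
Write $s=\sum w_j\otimes a_j=\sum a_j\otimes w_j$ with $w_j\in(R\otimes V)\cap(V\otimes R)$. By \eqref{eq:cupi}, the second summand differs from $\sum\delta f_3(w_j)\cup_1a_j$ by a coboundary. As $m_3=0$, we have $\delta f_3(w_j)=(f_2\cup f_1+f_1\cup f_2)(w_j)$. So this sum is the value on $s$ of
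\[
[a_1|a_2|a_3|a_4]\longmapsto(f_2[a_1|a_2]\,a_3)\cup_1a_4+(a_4\,f_2[a_1|a_2])\cup_1a_3,
\]
where we used $ts=s$ to rotate the arguments of the last term.

Now write $s=\sum\sigma_j\otimes\sigma_j'$ with $\sigma_j,\sigma'_j\in R$, and note that $\delta f_2(\sigma)=\bar\sigma$ for $\sigma\in R$. By \eqref{eq:psi}, the value just described is $\Psi(s)+\sum\delta f_2(\sigma_j')\cup_1f_2(\sigma_j)$ up to a coboundary. Altogether,
\[
f_1m_4(s)\sim\Psi(s)+\sum B\bigl(f_2(\sigma_j),f_2(\sigma_j')\bigr).
\]
The last sum is linear in $s\in R\otimes R$. Inserting $s=\tau+t^2\tau+\sum\rho_i\otimes\rho_i$ and using \eqref{eq:B}, we get $f_1m_4(s)\sim\Xi(D)$.
\end{proof}

\subsection{The three basic classes}

There is one basic decomposition for each type of orbit of $t$.

\begin{example}\label{ex:basic}
Let $w=[a_1|a_2|a_3|a_4]$ be a word in cocycles, let $a,b,x$ be cocycles, and let $\delta e=x^2$. Then
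\begin{align*}
D_4(w)&=(w+tw;\emptyset)&&\text{decomposes }Nw,\\
D_2(a,b)&=\bigl([a|b|b|a];([a|b]+[b|a],\,a\cup_1b)\bigr)&&\text{decomposes }[a|b|a|b]+[b|a|b|a],\\
D_1(x,e)&=\bigl(0;([x|x],e)\bigr)&&\text{decomposes }[x|x|x|x].
\end{align*}
\end{example}

\begin{lemma}\label{lem:basic}
We have $\Xi(D_4(w))\sim0$ and $\Xi(D_2(a,b))\sim a^2\,Q_2b+b^2\,Q_2a$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rules} holds in the free $\cX$-algebra generated by four cocycles. Hence $\Xi(D_4(w))$ is given by a cycle of homological degree two in $\cX(4)$, and such a cycle is a boundary.

In the same way, $\Xi(D_2(a,b))$ is given by a cycle of degree two in the coinvariants $\cX(4)_{\sym_2\times\sym_2}$. The group $H_2(\sym_2\times\sym_2)$ has a basis corresponding to the operations $Q_ia\cdot Q_jb$ with $i+j=2$. So there are constants $\lambda_i\in\IF_2$ such that
\begin{multline*}
\psi(ab,a,b)+\psi(ba,b,a)+(ab)\cup_2(ba)+q(a\cup_1b)\\
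\sim\lambda_0\,a^2\,Q_2b+\lambda_1\,Q_1a\,Q_1b+\lambda_2\,b^2\,Q_2a
\end{multline*}
for all cocycles $a$ and $b$, of any degrees.

For $b=1$, the two terms with $\psi$ cancel by \eqref{eq:psicyclic}, and we are left with $Q_2a\sim\lambda_2Q_2a$. The generator of $H^2(\CP^\infty)$ shows that $\lambda_2=1$. Taking $a=1$ gives $\lambda_0=1$ in the same way. For $a=b$, the left-hand side is $Q_2(a^2)+(Q_1a)^2$, which is a coboundary by the Cartan formula. Thus $\lambda_1(Q_1a)^2\sim0$, and the generator of $H^1(\RP^\infty)$ shows that $\lambda_1=0$.
\end{proof}

The third class is a version of the Massey product $\langle x,x,x,x\rangle$. The next lemma is analogous to the theorem of Kraines \cite{Kraines} that symmetric $p$-fold Massey products modulo $p$ are Bocksteins.

\begin{lemma}\label{lem:fourth}
Let $x\in C^k(M)$ be a cocycle and $e\in C^{2k-1}(M)$ with $\delta e=x^2$. Then $\int\Xi(D_1(x,e))=0$.
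\end{lemma}

\begin{proof}
Write $K_j=K(\IF_2,j)$, with fundamental class $\iota_j$. Let $F$ be the simplicial set representing such pairs $(x,e)$. It is the homotopy fibre of $\Sq^k\colon K_k\to K_{2k}$, and there is a fibration $K_{2k-1}\to F\to K_k$ whose fibre is given by $x=0$. The universal pair defines a class $\xi=[\Xi(D_1(x,e))]\in H^{4k-2}(F)$, which restricts to $\iota_{2k-1}^2$ on the fibre. The group $H^{4k-2}(F;\IZ)$ is finite. Hence it suffices to show that $\xi$ is the reduction of an integral class.

\emph{Step 1: $\xi$ is primitive.} We have $F\simeq\Omega^\infty\mathbf F$, where $\mathbf F$ is the fibre of the map of spectra $\Sq^k\colon\Sigma^kH\IF_2\to\Sigma^{2k}H\IF_2$. Since $F\wedge F$ is $(2k-1)$-connected and $\pi_iF=0$ for $i\ge2k$, all unital multiplications on $F$ are homotopic. So we may use
\[
(x,e)+(y,e')=(x+y,\ e+e'+x\cup_1y).
\]
On $F\times F$, consider the decomposition
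\[
D_1(x,e)+D_1(y,e')+D_2(x,y)+D_4[x|x|x|y]+D_4[y|y|y|x]+D_4[x|x|y|y].
\]
With $\rho=[x|y]+[y|x]$, its tensor $\tau$ is $[x|x|y|y]+([x|x]+[y|y])\otimes\rho$. Two applications of Lemma~\ref{lem:rules}(1) turn it into $D_1(x+y,e+e'+x\cup_1y)$. As $x^2\sim0$ and $y^2\sim0$, the last four summands contribute nothing by Lemma~\ref{lem:basic}. This proves that $\xi$ is primitive.

\emph{Step 2: reduction to a primary operation.} Let $\beta$ be the integral Bockstein. The Adem relation $\Sq^{2k-2}\Sq^k=\Sq^{2k-1}\Sq^{k-1}$ implies $\beta\,\Sq^{2k-2}\Sq^k=0$. So the integral class $\beta\,\Sq^{2k-2}$ on $\Sigma^{2k-1}H\IF_2$ extends over $\mathbf F$. Its reduction gives a primitive class $\nu\in H^{4k-2}(F)$ which restricts to $\Sq^{2k-1}\iota_{2k-1}=\iota_{2k-1}^2$. Thus $\xi+\nu$ is primitive and vanishes on the fibre.

We use a standard argument for two-stage Postnikov systems; compare \cite{Smith}, and see \cite{Milnor-Moore} for the facts on Hopf algebras. Let $\Lambda\subset H^*(F)$ be the image of $H^*(K_k)$. The Hopf kernel $\Gamma$ of $H^*(K_k)\to\Lambda$ has no nilpotents, so it is a polynomial algebra. The Eilenberg--Moore spectral sequence computing the cohomology of the fibre starts with $H^*(F)/\!/\Lambda\otimes\Tor^\Gamma(\IF_2,\IF_2)$. This algebra is generated in homological degrees zero and one, so the spectral sequence collapses. Therefore $H^*(F)/\!/\Lambda$ embeds into $H^*(K_{2k-1})$, and the primitive class $\xi+\nu$ lies in $\Lambda$. As $H^*(K_k)$ is primitively generated, the primitives of $\Lambda$ lift to primitives of $H^*(K_k)$. Hence
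\[
\xi=\nu+\theta(x),
\]
where $\theta$ is a sum of distinct admissible monomials $\Sq^I=\Sq^{i_1}\Sq^{i_2}\cdots$ of degree $3k-2$ and excess $2i_1-(3k-2)\le k$.

\emph{Step 3: all $i_1$ are odd.} On the Kan suspension $\Sigma K_{k-1}$, the cup product of cochains of positive degree is identically zero. So the suspension of $\iota_{k-1}$ and $e=0$ define a map $\Sigma K_{k-1}\to F$, and $\xi$ pulls back to zero. Since $\Sq^1\nu=0$, we get $\Sq^1\theta(\iota_{k-1})=0$. If $i_1$ is odd, then $\Sq^1\Sq^I=0$. If $i_1$ is even, then $i_1\le2k-2$, and $\Sq^1\Sq^I$ is admissible of excess at most $k-1$. Such monomials take linearly independent values on $\iota_{k-1}$, so no even $i_1$ occurs. Thus $\theta(x)$ lies in the image of $\Sq^1$, and $\xi$ is the reduction of an integral class.
\end{proof}

\section{Formality of highly connected manifolds}\label{sec:formality}

\subsection{The obstruction in terms of Steenrod squares}

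Let $r$, $p$ and $\ell$ be the forms of the introduction. The Cartan formula says that
\begin{equation}\label{eq:cartan}
r(a,b)=\ell(a,b)+p(a,b)+\ell(b,a).
\end{equation}
Together with \eqref{eq:squares}, this shows that the symmetric form $r$ is alternating. As a linear form on $V\otimes V$, it vanishes on $R$.

Odd Steenrod squares take values in the image of $\Sq^1$, and $\int\Sq^1u\cdot\Sq^1u'=\int\Sq^1(u\cdot\Sq^1u')=0$. Hence $p=0$ for even $k$, and $\ell=0$ for odd $k$. In both cases,
\begin{equation}\label{eq:parity}
p=k\cdot r.
\end{equation}

Fix a basis $(x_i)$ of $V$ and define $\kappa$ by \eqref{eq:kappa}. We write $s_{ijlm}$ for the coefficients of a tensor $s\in V^{\otimes4}$.

\begin{lemma}\label{lem:diagonal}
Let $s$ be a cyclic relation of length four and $x=\sum_is_{iiii}\,x_i$. Then $x^2=0$ in $H$, and $\kappa(x^{\otimes4})=0$.
\end{lemma}

\begin{proof}
As a symmetric tensor in $R\otimes R$, we can write $s=\tau+t^2\tau+\rho\otimes\rho$ with $\rho\in R$. The coefficient of $[x_i|x_j]$ in $\rho$ is $s_{ijij}=s_{jiji}$. Hence $0=m_2(\rho)=\sum s_{iiii}\,x_i^2=x^2$.

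Let $I$ be the set of indices with $s_{iiii}=1$, and let $c$ be the number of pairs $i<j$ in $I$ with $r(x_i,x_j)=1$. The orbits with four elements contribute to $\kappa(x^{\otimes4})$ the sum of $r(x_i,x_j)\,r(x_l,x_m)$ over all two-element subsets $\{(i,j),(l,m)\}$ of $I\times I$. This sum is $\binom{2c}{2}\equiv c$. By \eqref{eq:cartan},
\[
\kappa(x^{\otimes4})=\sum_{i<j\text{ in }I}(r+p)(x_i,x_j)+\sum_{i\in I}\ell(x_i,x_i)=\ell(x,x)=\int x^2\cdot\Sq^{k-2}x=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:formula}
For every cyclic relation $s$ of length four, $\int m_4(s)=\kappa(s)$.
\end{proposition}

\begin{proof}
Let $x$ be as in Lemma~\ref{lem:diagonal}. Then $x^{\otimes4}$ is a cyclic relation, and both sides vanish on it by Lemmas~\ref{lem:m4}, \ref{lem:fourth} and~\ref{lem:diagonal}. Replacing $s$ by $s+x^{\otimes4}$, we may assume that
\[
s=\sum_{w\in W}Nw+\sum_{(a,b)\in J}\bigl([a|b|a|b]+[b|a|b|a]\bigr),
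\]
where $W$ and $J$ index the orbits with four and with two elements which occur in $s$.

Let $D_0$ be the sum of the decompositions $D_4(w)$ and $D_2(a,b)$, and let $\tau_0$ be its first entry. Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:D0}
\int\Xi(D_0)=\sum_{(a,b)\in J}\bigl(\ell(a,b)+\ell(b,a)\bigr).
\end{equation}
The tensors $[a|b]+[b|a]$ lie in $R$, so $\tau_0+t^2\tau_0$ lies in $R\otimes R$. Choose a projection $\pi\colon V\otimes V\to R$ and put $\tau=(\pi\otimes\pi)\tau_0$. Then $\tau+t^2\tau=\tau_0+t^2\tau_0$. Replacing $\tau_0$ by $\tau$ thus yields a decomposition to which Lemma~\ref{lem:m4} applies, and
\[
\int m_4(s)=\int\Xi(D_0)+\int\Phi_2(\tau+\tau_0).
\]

Since $\tau+\tau_0$ is fixed by $t^2$, it has the form $\gamma+t^2\gamma+\sigma\otimes\sigma$ with $\sigma\in V\otimes V$. By \eqref{eq:cupi}, $\Phi_2(\gamma+t^2\gamma)$ is a coboundary. As $r$ vanishes on $R$, we find
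\[
\int\Phi_2(\tau+\tau_0)=\int Q_2\bar\sigma=r(\sigma)=(r\otimes r)(\tau+\tau_0)=(r\otimes r)(\tau_0).
\]
A word $w\in W$ contributes $(r\otimes r)(w+tw)=\kappa(Nw)$ to the right-hand side. A pair $(a,b)\in J$ contributes $r(a,b)$, which adds up with its term in \eqref{eq:D0} to $p(a,b)$.
\end{proof}

Propositions~\ref{prop:reduction} and~\ref{prop:formula} prove the criterion in Theorem~\ref{main:criterion}. As $r(a,b)=\int v_{2k-2}(M)\,ab$, its last assertion is contained in the next statement.

\begin{corollary}\label{cor:r}
If $r=0$, then $M$ is formal over every field of characteristic two.
\end{corollary}

\begin{proof}
By \eqref{eq:parity} we have $p=0$, so $\ell$ is symmetric by \eqref{eq:cartan}. For $s$ and $x$ as in Lemma~\ref{lem:diagonal}, it follows that $\kappa(s)=\sum s_{iiii}\,\ell(x_i,x_i)=\ell(x,x)=0$.
\end{proof}

\begin{remark}
For $k=2$ we have $p=0$, $\ell(a,b)=\int a^2b$ and $r(a,b)=\int(a^2b+ab^2)$. So the mod $2$ cohomology ring of a closed simply connected $6$-manifold already decides whether it is formal over $\IF_2$.
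\end{remark}

\begin{remark}
For an integral lift $\tilde r$ of $r$, we have $\kappa(Nw)\equiv\frac12(\tilde r\otimes\tilde r)(Nw)$. Such divided squares of a quadratic relation also appear among the torsion classes in the Hochschild homology of preprojective algebras studied by Schedler \cite{Schedler}.
\end{remark}

\subsection{Wu classes of smooth manifolds}\label{subsec:wu}

Let $\BO\langle k\rangle$ be the $(k-1)$-connected cover of $\BO$. Let $\varphi(n)$ be the number of integers $0<i\le n$ with $i\equiv0,1,2,4\pmod 8$. Stong \cite{Stong} proved that the Stiefel--Whitney classes satisfy
\begin{equation}\label{eq:stong}
w_i=0\ \text{ in }H^*(\BO\langle k\rangle)\qquad\text{for }0<i<2^{\varphi(k-1)}.
\end{equation}
The consequence for Wu classes which we need is known; compare \cite{Hoekzema}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{main:formal}]
By Proposition~\ref{prop:triple}, we may assume that $d=4k-2$. Put $n=k-1$ and $g=2^{\varphi(n)}$. The stable tangent bundle of $M$ lifts to $\BO\langle k\rangle$. So \eqref{eq:stong} and Wu's formula give $v_i(M)=0$ for $0<i<g$.

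Let $0<i<g$ and let $j$ be a positive multiple of $g$. As $\binom{j-1}{i}$ is odd, the Adem relation for $\Sq^i\Sq^j$ writes $\Sq^{i+j}$ as the sum of $\Sq^i\Sq^j$ and some of the terms $\Sq^{i-c+j}\Sq^c$ with $0<c\le i/2$. Induction on $i$ shows that $v_{i+j}(M)=0$. Hence $v_{2n}(M)=0$ unless $g$ divides $2n$.

For $n=1,\dots,8$ the values of $g$ are $2,4,4,8,8,8,8,16$, and $g>2n$ for $n\ge9$. So $g$ divides $2n$ only for $n=1,2,4,8$. In all other cases Corollary~\ref{cor:r} applies.
\end{proof}

\section{Examples of non-formal manifolds}\label{sec:examples}

In this section we prove Theorem~\ref{main:examples}, by exhibiting cyclic relations with $\kappa(s)=1$. We write tensors of length four as words, without bars.

\subsection{An example of dimension six}

Consider the free abelian group with basis $x,y,a,b,c,d,e,f,g$. Equip it with the symmetric trilinear form which takes the value $1$ on the five triples
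\[
xxy,\quad yab,\quad acd,\quad bef,\quad ceg
\]
and their permutations, and the value $0$ on all other triples of basis vectors.

By Jupp's theorem \cite{Jupp}, such a form is the cup form of a closed smooth simply connected $6$-manifold with torsion-free homology if there are a mod $2$ class $w$ and a linear form $p_1$ such that $u^3\equiv p_1(u)\pmod{48}$ for all integral lifts $u$ of $w$. We take $w=x$. In coordinates,
\[
u^3=3u_x^2u_y+6(u_yu_au_b+u_au_cu_d+u_bu_eu_f+u_cu_eu_g).
\]
If $u_x$ is odd and the other coordinates are even, this is congruent to $3u_y$ modulo $48$. So $p_1(u)=3u_y$ gives a manifold $M$.

\begin{proposition}
This manifold $M$ is not formal over any field of characteristic two.
\end{proposition}

\begin{proof}
By Poincar\'e duality, the following relations hold in $H^4(M)$:
\begin{gather*}
x^2=ab,\quad ya=ef,\quad by=dc,\quad ad=eg,\quad gc=fb,\\
y^2=cy=ye=fd=cf=de=0.
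\end{gather*}
Consider the invariant tensor
\[
s=xyxy+yxyx+N(xxyy+yyab+yadc+yegc+yefb+efdc+ecfd).
\]
Ten of its thirty words begin with one of the six vanishing products. The other twenty add up to
\begin{multline*}
(xy+yx)(xy+yx)+(xx+ab)yy+(ya+ef)(by+dc)+(by+dc)(ya+ef)\\
+(ad+eg)cy+(gc+fb)ye+(ce+ec)fd.
\end{multline*}
Hence $s$ is a cyclic relation. We have $p=0$, and $\{x,y\}$ is the only pair of basis vectors on which $r$ is non-zero. So only the orbit of $xxyy$ contributes to $\kappa(s)$, and $\kappa(s)=r(x,y)^2=1$. The claim follows from Theorem~\ref{main:criterion}.
\end{proof}

\subsection{Examples of dimensions 10, 18 and 34}

Let $n\in\{2,4,8\}$ and $k=n+1$. The manifolds are obtained by surgery from the product of a surface with the following manifold $L$.

\begin{proposition}\label{prop:L}
There is a closed smooth $4n$-manifold $L$, whose stable normal bundle lifts to $\BO\langle k\rangle$, with classes $\alpha,\beta\in H^n(L)$ such that $\int_L\alpha^2\beta^2=1$.
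\end{proposition}

We first find a candidate for the characteristic numbers of $L$. Let $E$ be the Thom spectrum of $\BO\langle k\rangle$, with Thom class $U$. Let $P=\Sigma^\infty K(\IF_2,n)$, with fundamental class $\iota$. We call a homology class \emph{invariant} if it vanishes on the images of all $\Sq^i$ with $i>0$.

\begin{lemma}\label{lem:numbers}
There is an invariant class $z\in H_{4n}(E\wedge P\wedge P)$ with $z(U\otimes\iota^2\otimes\iota^2)=1$.
\end{lemma}

\begin{proof}
Put $T=H^*(P)\otimes H^*(P)$. We define $z$ separately on $U\otimes T$ and on $H^{>0}(E)\otimes T$.

Let $\lambda$ be the linear form on $H^8(\mathrm{BSO}(3))$ with $\lambda(w_2^4)=\lambda(w_2w_3^2)=1$. We have
\[
\Sq^1(w_2^2w_3)=0,\qquad\Sq^2(w_3^2)=0,\qquad\Sq^2(w_2^3)=w_2^4+w_2w_3^2.
\]
So $\lambda$ kills the images of $\Sq^1$, $\Sq^2$ and $\Sq^3=\Sq^1\Sq^2$. Let $S\subset H^*(\mathrm{BSO}(3))$ be the subalgebra of $(n/2)$-th powers, which is closed under Steenrod squares. The linear form $y^{n/2}\mapsto\lambda(y)$ on $S^{4n}$ kills $\Sq^i(S^{4n-i})$ for $0<i<2n$. Pull it back along the map $T\to S$ which substitutes $w_2^{n/2}$ for $\iota$ in both factors and multiplies. This gives a linear form $z_0$ on $T^{4n}$ with $z_0(\iota^2\otimes\iota^2)=1$, which kills the image of $\Sq^i$ for $0<i<2n$. We set $z(U\otimes y)=z_0(y)$.

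The sum of $2n$ copies of the tautological line bundle on $\RP^\infty$ is stably trivial on $\RP^n$, because $\widetilde{KO}(\RP^n)$ has order $2^{\varphi(n)}=2n$; see \cite{Adams}. So it lifts to $\BO\langle k\rangle$. Its class $w_{2n}$ is non-zero, hence $\Sq^{2n}U=w_{2n}U\neq0$.

The module $W=H^{>0}(E)\otimes H^*(P)$ over the Steenrod algebra $\cA$ lies in degrees greater than $2n$. Moreover, $H^*(P)$ agrees with the free module $\cA\iota$ in degrees less than $2n$. So, up to degree $4n$, the module $H^{>0}(E)\otimes T$ agrees with $W\otimes\cA\iota$, which is free on $W\otimes\iota$. We can therefore define $z$ on $H^{>0}(E)\otimes T$ in such a way that it kills the images of all $\Sq^i$ with $i>0$, and $z(w_{2n}U\otimes\iota\otimes\iota)=1$.

It remains to evaluate $z$ on $\Sq^i(U\otimes y)$ for $0\neq y\in T^{4n-i}$. For $0<i<2n$, this class is $U\otimes\Sq^iy$ by \eqref{eq:stong}, and $z$ kills it. Otherwise $i=2n$ and $y=\iota\otimes\iota$, and
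\[
z\bigl(\Sq^{2n}(U\otimes\iota\otimes\iota)\bigr)=z(U\otimes\iota^2\otimes\iota^2)+z(w_{2n}U\otimes\iota\otimes\iota)=0.\qedhere
\]
\end{proof}

\begin{remark}
In low degrees, the $\cA$-modules generated by $w_2$, $w_2^2$ and $w_2^4$ are the Joker and its first two doubles. Baker and Bauer \cite{Baker-Bauer} realise these by spaces. We do not need such realisations, as our bordism problem has only primary obstructions.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Let $G=\Sigma^nH\IF_2$. By Freudenthal's theorem, the fibre $P'$ of $\iota\colon P\to G$ is $(2n-1)$-connected. The total fibre of the square
\[
\begin{CD}
E\wedge P\wedge P@>>>E\wedge P\wedge G\\
@VVV@VVV\\
E\wedge G\wedge P@>>>E\wedge G\wedge G
\end{CD}
\]
is $E\wedge P'\wedge P'$, which is $(4n-1)$-connected. Hence any two elements of $\pi_{4n}(E\wedge P\wedge G)$ and $\pi_{4n}(E\wedge G\wedge P)$ with the same image in $\pi_{4n}(E\wedge G\wedge G)$ come from a common element of $\pi_{4n}(E\wedge P\wedge P)$.

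The three spectra involving $G$ are $H\IF_2$-modules of finite type. For them, the Hurewicz map is an isomorphism onto the invariant classes. So the images of the class $z$ of Lemma~\ref{lem:numbers} define two such elements. We obtain an element of $\pi_{4n}(E\wedge P\wedge P)$ whose Hurewicz image agrees with $z$ on all classes pulled back from $E\wedge G\wedge G$. One of these classes is $U\otimes\Sq^n\iota\otimes\Sq^n\iota=U\otimes\iota^2\otimes\iota^2$. Finally, $P\wedge P$ is a stable summand of $K(\IF_2,n)\times K(\IF_2,n)$, and the Pontryagin--Thom construction gives $(L,\alpha,\beta)$.
\end{proof}

\begin{proposition}
For $k=3,5,9$ there is a closed smooth $(k-1)$-connected manifold of dimension $4k-2$ which is not formal over any field of characteristic two.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the closed oriented surface of genus two. Choose a basis $t_1,\dots,t_4$ of $H^1(\Sigma)$ such that $t_1t_2=t_3t_4\neq0$ and all other quadratic monomials vanish. On $L\times\Sigma$, consider the classes
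\[
a=\alpha t_1,\qquad b=\beta t_2,\qquad c=\alpha t_3,\qquad d=\beta t_4
\]
of degree $k$. They satisfy $\int\Sq^{2k-2}(ab)=\int_L\alpha^2\beta^2=1$ and
\begin{equation}\label{eq:genus2}
ab+cd=ac=ad=bc=bd=a^2=b^2=c^2=d^2=0.
\end{equation}

Let $Y$ be the homotopy fibre of the map $K(\IF_2,k)^4\to K(\IF_2,2k)^9$ given by these nine polynomials. As $\Sigma$ is stably parallelisable, the stable normal bundle of $L\times\Sigma$ and the four classes define a map to $\BO\langle k\rangle\times Y$. This space is $(k-1)$-connected and of finite type. By surgery below the middle dimension \cite{Kreck}, $L\times\Sigma$ is bordant over it to a manifold $M$ whose map to $\BO\langle k\rangle\times Y$ is $(2k-1)$-connected. In particular, $M$ is $(k-1)$-connected and carries linearly independent classes $a,b,c,d$ satisfying \eqref{eq:genus2}. By bordism invariance, $r(a,b)=1$. So $r(c,d)=1$ too, and $r$ vanishes on the other pairs of these classes.

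Extend $a,b,c,d$ to a basis of $V$, and let $s=N(aabb+abcd+bacd)$. Six of its twelve words begin with a vanishing product. The other six add up to
\[
(ab+cd)ba+(ba+cd)ab+(ab+ba)cd.
\]
Hence $s$ is a cyclic relation. Each of its three orbits contributes $1$ to $\kappa(s)$. So $\kappa(s)=1$, and Theorem~\ref{main:criterion} shows that $M$ is not formal.
\end{proof}

\begin{remark}
In all four examples, the reduced cohomology of $M\setminus\{\mathrm{pt}\}$ lies in the degrees $k,\dots,3k-2$, so the punctured manifold is formal. Thus Stasheff's theorem \cite{Stasheff}, by which a closed simply connected manifold is rationally formal as soon as its puncture is, does not extend to characteristic two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.

\bibitem{Baker-Bauer} A. Baker, T. Bauer, \emph{The realizability of some finite-length modules over the Steenrod algebra by spaces}, Algebr. Geom. Topol. 20 (2020), 2129--2143.

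\bibitem{Berger-Fresse} C. Berger, B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

\bibitem{Crowley-Nordstrom} D. Crowley, J. Nordstr\"om, \emph{The rational homotopy type of $(n-1)$-connected manifolds of dimension up to $5n-3$}, J. Topol. 13 (2020), 539--575.

\bibitem{Emprin-obstruction} C. Emprin, \emph{Obstruction sequences to homotopy equivalences}, arXiv:2509.17895.

\bibitem{Emprin-transmission} C. Emprin, \emph{Formality transmission}, arXiv:2610.39767.

\bibitem{Hoekzema} R.~S. Hoekzema, \emph{Manifolds with odd Euler characteristic and higher orientability}, arXiv:1704.06607.

\bibitem{Jupp} P.~E. Jupp, \emph{Classification of certain $6$-manifolds}, Proc. Cambridge Philos. Soc. 73 (1973), 293--300.

\bibitem{Kadeishvili-fibre} T.~V. Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys 35:3 (1980), 231--238.

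\bibitem{Kadeishvili} T.~V. Kadeishvili, \emph{The structure of the $A(\infty)$-algebra, and the Hochschild and Harrison cohomologies}, Trudy Tbiliss. Mat. Inst. Razmadze 91 (1988), 19--27.

\bibitem{Kraines} D. Kraines, \emph{Massey higher products}, Trans. Amer. Math. Soc. 124 (1966), 431--449.

\bibitem{Kreck} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

\bibitem{McClure-Smith} J.~E. McClure, J.~H. Smith, \emph{Multivariable cochain operations and little $n$-cubes}, J. Amer. Math. Soc. 16 (2003), 681--704.

\bibitem{Miller} T.~J. Miller, \emph{On the formality of $(k-1)$-connected compact manifolds of dimension less than or equal to $4k-2$}, Illinois J. Math. 23 (1979), 253--258.

\bibitem{Milnor-Moore} J.~W. Milnor, J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{Schedler} T. Schedler, \emph{Zeroth Hochschild homology of preprojective algebras over the integers}, Adv. Math. 299 (2016), 451--542.

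\bibitem{Smith} L. Smith, \emph{The cohomology of stable two stage Postnikov systems}, Illinois J. Math. 11 (1967), 310--329.

\bibitem{Stasheff} J. Stasheff, \emph{Rational Poincar\'e duality spaces}, Illinois J. Math. 27 (1983), 104--109.

\bibitem{Stong} R.~E. Stong, \emph{Determination of $H^*(\mathrm{BO}(k,\dots,\infty),\IZ_2)$ and $H^*(\mathrm{BU}(k,\dots,\infty),\IZ_2)$}, Trans. Amer. Math. Soc. 107 (1963), 526--544.

\bibitem{Zhou} J. Zhou, \emph{$A_\infty$-minimal model on differential graded algebras}, arXiv:1904.10143.

\end{thebibliography}

\end{document}
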